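\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent{\it Proof:}\ }
\newcommand{\epf}{\hfill$\Box$\vskip .3cm}

\begin{document}
\title{Which Hessian metrics are moduli spaces of special Lagrangian submanifolds?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Special Lagrangian submanifolds, introduced by Harvey and Lawson \cite{HL}, share with complex submanifolds the property of moving in finite-dimensional families. McLean \cite{Mac} showed that the deformations of a compact one, $L$, form a manifold $M$ of dimension $m=b_1(L)$ with a natural Riemannian metric. Hitchin \cite{H1}, prompted by the proposal of Strominger, Yau and Zaslow \cite{SYZ}, asked what geometrical structure $M$ carries. He found that it is locally a Lagrangian submanifold of $H^1(L)\times H^{n-1}(L)$, where $n=\dim L$. Equivalently, $M$ has affine coordinates in which McLean's metric is the Hessian of a convex function $\phi$. He conjectured that $M$ has more structure than this, namely that $\phi$ satisfies the Monge-Amp\`ere equation $\det(\phi_{ij})=\mathrm{const}$.

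The equation does hold for complex Lagrangian submanifolds of hyperk\"ahler manifolds \cite{H1,H2}. It also governs the limiting metric on the base of the torus fibration in a maximal degeneration, by the recent work of Li \cite{Li} and Blum and Liu \cite{BL}. Matessi \cite{M1} showed that it can fail. But the failure of one equation leaves the original question open: some other equation might hold instead, or some inequality, such as a sign for the Ricci curvature. To answer the question one has to say which functions $\phi$ occur.

This is what we do here, for Calabi-Yau manifolds as they are defined in \cite{H1}: K\"ahler manifolds with a parallel holomorphic volume form. The answer has three parts.

First, Hitchin's theorem has an exact converse. The potential $\phi$ is real analytic with positive definite Hessian, and every such function of $m$ variables occurs in a Calabi-Yau manifold of dimension $m+2$ (Theorem \ref{exact}).

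``But what if the dimension is fixed?'' one may ask, since it is threefolds and tori that matter for mirror symmetry. We show that for {\it every} closed oriented manifold $L$ of dimension $n\ge 3$, every finite Taylor polynomial occurs, up to a linear change of coordinates (Theorem \ref{jets}). So there is no differential equation, and no differential inequality beyond convexity, for the moduli space of any such $L$. This is true even for the base of a fibration by special Lagrangian tori. The proof identifies the source of the equations which do hold in special cases. It is the set of values of the harmonic 1-forms of $L$ on complex null vectors, which for a flat torus is a quadric and for a Riemann surface is made from the canonical curve.

Thirdly, in a fixed dimension there is nevertheless a constraint, which no finite number of derivatives can detect. If $m>2n$, then a generic analytic function does not occur in dimension $n$ (Theorem \ref{meagre}). The least dimension in which all potentials of $m$ variables occur thus lies between $m/2$ and $m+2$.

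The closest earlier results are those of Bryant \cite{Br}, who realized any closed oriented analytic Riemannian 3-manifold as a special Lagrangian submanifold, and Matessi \cite{M2}, who did the same for certain one-parameter families of metrics. Like theirs, our Calabi-Yau manifolds are neither compact nor complete. We do not determine which potentials occur in compact ones.

\section{The potential}

Let $X$ be a K\"ahler manifold of complex dimension $n$, with complex structure $J$, K\"ahler form $\omega$ and a nowhere vanishing holomorphic $n$-form $\Omega$. It is {\it Calabi-Yau} if
\begin{equation}
\omega^n/n!=c_n\,\Omega\wedge\bar\Omega,\qquad c_n=(-1)^{n(n-1)/2}(i/2)^n.
\label{cy}
\end{equation}
At intermediate stages we shall not assume (\ref{cy}), and then $X$ is called {\it almost Calabi-Yau} \cite{J}. In either case an $n$-dimensional submanifold $L$ is {\it special Lagrangian} if $\omega$ and $\im\Omega$ vanish on it. We take $L$ to be compact and connected, and orient it so that $\re\Omega|_L=f\vol$ with $f>0$. If (\ref{cy}) holds along $L$, then $f=1$.

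A normal vector field $\xi$ gives a 1-form $\theta=-\iota(\xi)\omega$ on $L$, and then $\iota(\xi)\im\Omega=f\,{*\theta}$. The field is tangent to the moduli space $M$ when both of these forms are closed. Put $V=H^1(L,\R)$, and identify $V^*$ with $H^{n-1}(L,\R)$ by $\langle\alpha,\beta\rangle=\int_L\alpha\wedge\beta$. Hitchin's coordinates $u:M\to V$ and $v:M\to V^*$ are defined locally, up to translation, by
$$du(\xi)=[\theta],\qquad dv(\xi)=[f\,{*\theta}].$$
His theorem \cite{H1} says that $(u,v)$ is a Lagrangian embedding, so that
$$v=d\phi(u),\qquad u=d\psi(v)$$
for a pair of functions related by the Legendre transform. McLean's metric $\int_L\theta\wedge f\,{*\theta}$ is the Hessian of either. We call $\phi$ the {\it potential} and $\psi$ the {\it dual potential}. Each is defined up to the addition of an affine function.

We need to know how these depend on the ambient structure. Identify a compact neighbourhood $U$ of $L$ with a disc bundle in its normal bundle. Let ${\cal S}^r$ be the Banach space of pairs $(\omega',\beta)$ of exact $C^r$ forms on $U$, of degrees $2$ and $n$, with $\beta|_L=0$. It contains $(\omega,\im\Omega)$. The following is McLean's theorem with parameters.

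\begin{prop}\label{dep}
Let $k\ge1$ and let $r$ be sufficiently large. For $(\omega',\beta)$ near $(\omega,\im\Omega)$ in ${\cal S}^r$ and $v$ near $0$ in $V^*$, there is a unique small normal field $\xi\in C^{2,\alpha}$ such that $\omega'$ and $\beta$ vanish on its graph $L_v$, and the flux of $\beta$ from $L$ to $L_v$ is $v$. Both $\xi$ and the flux $u$ of $-\omega'$ from $L_0$ to $L_v$ are $C^k$ functions of $(\omega',\beta,v)$. If $X$ is Calabi-Yau, then its potential $\phi$ is real analytic.
\end{prop}

\pf Regard $\xi$ both as a map $L\to U$ and as a vertical vector field. The form
$$\gamma_\xi=\int_0^1(s\xi)^*\iota(\xi)\beta\;ds$$
satisfies $d\gamma_\xi=\xi^*\beta$, and when it is closed its class is the flux. Let $[\gamma_\xi]$ be the class of its harmonic part, and consider the map
$$\xi\mapsto(\xi^*\omega',\ \xi^*\beta,\ [\gamma_\xi]),$$
whose first two components lie in the spaces of exact forms of class $C^{1,\alpha}$. For large $r$ it is jointly $C^k$ in $\xi$ and $(\omega',\beta)$. At $\xi=0$ and $(\omega,\im\Omega)$ its derivative in $\xi$ is
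$$\theta\mapsto(-d\theta,\ d(f\,{*\theta}),\ [f\,{*\theta}]),$$
which is an isomorphism by Hodge theory. The implicit function theorem gives $\xi$, and $u$ is given by an integral of the same kind as $\gamma_\xi$.

A Calabi-Yau metric is analytic in holomorphic coordinates, and $L$ is a minimal submanifold and so is analytic too. If we define $U$ by the exponential map, the map above is then an analytic map of Banach spaces. Hence $u$ is an analytic function of $v$, and so $\phi$ is analytic.
\epf

When $\omega$ has a K\"ahler potential there is a formula for $\psi$, which is close in spirit to the functional of Solomon \cite{So}. Our convention is $d^c\rho=-d\rho\circ J$, so that $dd^c(y^2/2)=dx\wedge dy$ on $\C$.

\begin{prop}\label{formula}
If $\omega=dd^c\rho$ near $L$, then
$$\psi(v)=\int_{L_v}\rho\,\re\Omega$$
is a dual potential. If $\rho_s$ is a family of K\"ahler potentials and $\Omega$ is fixed, then
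\begin{equation}
\frac{\partial\psi_s}{\partial s}(v)=\int_{L_{s,v}}\frac{\partial\rho_s}{\partial s}\,\re\Omega .
\label{var}
\end{equation}
\end{prop}

\pf Put $\lambda=d\rho\circ J$. Then $\omega=-d\lambda$, so $\lambda$ is closed on $L_v$ and we may take $u=[\lambda|_{L_v}]$. The form $d\rho-i\lambda$ has type $(1,0)$, so its product with $\Omega$ is zero. The real part of this identity is
$$d\rho\wedge\re\Omega=-\lambda\wedge\im\Omega .$$
Now move a special Lagrangian submanifold with velocity $\xi$, and let $\rho$ vary too. Since $\im\Omega$ vanishes on the submanifold,
$$\frac{d}{dt}\int\rho\,\re\Omega=\int\dot\rho\,\re\Omega+\int\lambda\wedge\iota(\xi)\im\Omega
=\int\dot\rho\,\re\Omega+\langle u,\dot v\rangle .$$
Taking $\dot\rho=0$ gives the first statement, and taking $\dot v=0$ gives the second.
\epf

\section{Flat submanifolds}

A solution of the Monge-Amp\`ere equation defines a Calabi-Yau manifold fibred by flat tori \cite{H1}. On dividing by a symmetry which acts freely, we obtain a special Lagrangian submanifold whose moduli space is only the fixed set of the symmetry in the base. On that set the solution can be whatever we like.

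\begin{theorem}\label{exact}
Let $\phi$ be a real analytic function with positive definite Hessian on an open set $D\subset\R^m$, where $m\ge1$. Then there is a Calabi-Yau manifold of dimension $m+2$, and a family of compact embedded special Lagrangian submanifolds $L_u$, $u\in D$, with $b_1(L_u)=m$, such that $u$ is Hitchin's coordinate in an integral basis of $H^1(L_u)$ and $\phi$ is the potential.

Consequently a germ of a function is the potential of a moduli space if and only if it is real analytic and has positive definite Hessian.
\end{theorem}

\pf Put $n=m+2$ and $p=(u,w_1,w_2)\in\R^n$. Consider the Cauchy problem
$$\det(\Phi_{jk})=1,\qquad \Phi|_{w_2=0}=\phi(u)+w_1^2/2,\qquad \frac{\partial\Phi}{\partial w_2}\Big|_{w_2=0}=0 .$$
The equation is linear in $\partial^2\Phi/\partial w_2^2$, whose coefficient on $w_2=0$ is $\det(\phi_{ij})>0$. By the Cauchy-Kovalevskaya theorem there is a unique analytic solution near $D\times\{0\}$. By uniqueness it is even in $w_1$ and in $w_2$. Along $w=0$ its Hessian is block diagonal, with blocks $(\phi_{ij})$, $1$ and $1/\det(\phi_{ij})$. So the Hessian is positive definite on a neighbourhood $W$ of $D\times\{0\}$ which is invariant under $w\mapsto-w$.

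On $W\times\R^n$, with coordinates $(p,x)$, put
$$z_j=x_j+i\frac{\partial\Phi}{\partial p_j},\qquad\omega=\sum_j dx_j\wedge dp_j,\qquad\Omega=dz_1\wedge\dots\wedge dz_n .$$
The $z_j$ are local complex coordinates, $\omega$ is K\"ahler because $(\Phi_{jk})$ is symmetric and positive, and (\ref{cy}) is the equation $\det(\Phi_{jk})=1$.

Let $\Gamma$ be the group generated by the unit translations in $x_2,\dots,x_n$ and the map
$$(u,w,x)\mapsto(u,-w,\ x_1+1,\ x_2,\dots,x_m,\ -x_{m+1},\ -x_{m+2}).$$
It acts freely and properly discontinuously, and preserves $\omega$ and $\Omega$. The quotient is Calabi-Yau, and $L_u=(\{(u,0)\}\times\R^n)/\Gamma$ is a compact embedded special Lagrangian submanifold, on which $dx_1\wedge\dots\wedge dx_n$ has integral $1$. The group $H^1(L_u,\Z)=\mathrm{Hom}(\Gamma,\Z)$ has basis $dx_1,\dots,dx_m$.

For $\xi=\partial/\partial u_j$ we have $\theta=dx_j$, so $u$ is Hitchin's coordinate. Moreover
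$$\int_{L_u}dx_i\wedge\iota(\partial/\partial u_j)\im\Omega=\Phi_{ij}(u,0)=\phi_{ij}(u),$$
so $\phi$ is the potential. The last statement follows from this and Proposition \ref{dep}.
\epf

\noindent{\it Remarks:}

\noindent 1. Adding flat line bundles gives the space $M^c$ of \cite{H1}, with K\"ahler metric $\sum\phi_{ij}(du_idu_j+dx_idx_j)$. Every analytic metric of this form therefore occurs. For $\phi=-\log\det$ on positive definite symmetric matrices, $M^c$ contains a quotient of the Siegel upper half space, which is K\"ahler-Einstein with negative curvature.

\noindent 2. Every analytic Riemannian surface is locally of Hessian type \cite{AA}, and so is locally a moduli space of special Lagrangian submanifolds. In particular, the nonnegative Ricci curvature which would follow from the Monge-Amp\`ere equation \cite{JX} has no analogue in general.

\section{Harmonic forms and null vectors}

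From now on the dimension is fixed. Let $(L,g)$ be a closed connected oriented Riemannian $n$-manifold. For $v\in V^*$, let $\theta_v$ be the harmonic 1-form with $[*\theta_v]=v$, and put $|v|^2=\int_L|\theta_v|^2\vol$. A complex tangent vector $\zeta\in T_xL\otimes\C$ defines a linear form on $V^*$,
$$\ell_\zeta(v)=\theta_v(\zeta).$$
We shall say that $g$ is {\it $k$-generic} if the powers $\ell_\zeta^k$, as $\zeta$ runs over the {\it null} vectors at all points of $L$, span the complex forms of degree $k$ on $V^*$. Equivalently, no hypersurface of degree $k$ contains all of these $\ell_\zeta$. This is an open condition on $g$ in the $C^\infty$ topology, and it implies that $g$ is $j$-generic for $j\le k$.

Let $H_j$ be the vector bundle on $L$ whose fibre at $x$ consists of the real harmonic polynomials on $T_xL$ which are homogeneous of degree $j$. A smooth function $h$ on $TL$, homogeneous of degree $j$ on the fibres, gives a form of degree $j$ on $V^*$:
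$$(Rh)(v)=\int_L h(\theta_v^\sharp)\vol .$$

\begin{prop}\label{onto}
If $g$ is $j$-generic, then $R$ maps the smooth sections of $H_j$ onto the real forms of degree $j$ on $V^*$.
\end{prop}

\pf The image is a linear subspace of a finite-dimensional space, and so is closed. If $\zeta\in T_xL\otimes\C$ is null, the polynomial $y\mapsto g(\zeta,y)^j$ is harmonic. Extend its real or imaginary part to a section of $H_j$, and multiply by functions which converge to the delta function at $x$. In the limit we find that $\re\ell_\zeta^j$ and $\im\ell_\zeta^j$ lie in the image.
\epf

On a surface there are only two null directions at each point, and no metric is $2$-generic unless $b_1=0$. In higher dimensions the opposite is true. The proof uses the freedom to manufacture boundary conditions with composite conductors, an idea familiar from homogenization \cite{CS}.

\begin{prop}\label{generic}
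If $n\ge3$, then for every $k$ there is a real analytic $k$-generic metric on $L$.
\end{prop}

\pf For $n\ge3$ a metric is equivalent to its {\it conductivity} $\sigma=g^{-1}\otimes\vol$. The harmonic form $\theta^\alpha$ in a class $\alpha\in V$ minimizes $\int\sigma(\theta,\theta)$ among the closed forms in that class. This makes sense for any measurable $\sigma$ with positive upper and lower bounds. Since $v\mapsto[\theta_v]$ is an isomorphism, we may work with the functionals $\alpha\mapsto\theta^\alpha(\zeta)$ on $V$ in place of the $\ell_\zeta$. Assume that $m>0$, and let $N$ be the dimension of the space of forms of degree $k$ on $V$.

Choose disjoint smooth closed balls $D_1,\dots,D_N$ in $L$. Let $L'$ be the complement of their interiors, so that $H^1(L',\R)=V$. Fix a smooth conductivity $\sigma_0$ on $L$, and let $\eta^\alpha$ be the minimizer on $L'$ in the class $\alpha$. It is smooth up to the boundary, where it satisfies the Neumann condition. On the simply connected sphere $\partial D_i$ it has a primitive of mean zero. This depends linearly on $\alpha$, and so defines a smooth map
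$$F_i:\partial D_i\to V^*.$$
The image of $F_i$ lies in no affine hyperplane. For if the primitive of $\eta^\alpha$ were constant on $\partial D_i$, then $\eta^\alpha$ would have vanishing Cauchy data there. Its extension by zero over $D_i$ would be harmonic, and unique continuation would give $\alpha=0$.

Choose diffeomorphisms $\Psi_i$ from the unit ball in $\R^n$ to $D_i$. Define $\sigma_\epsilon$ to be $\sigma_0$ on $L'$, and on $D_i$ to be $\epsilon$ times the image under $\Psi_i$ of the Euclidean conductivity. Let $\theta_\epsilon^\alpha$ be the minimizer, and write ${\cal E}$ for the $\sigma_0$-energy on $L'$. Comparison with a fixed closed extension of $\eta^\alpha$ to $L$ gives
$${\cal E}(\theta^\alpha_\epsilon-\eta^\alpha)={\cal E}(\theta^\alpha_\epsilon)-{\cal E}(\eta^\alpha)=O(\epsilon).$$
By the trace theorem, the primitives on $\partial D_i$ converge in ${\cal L}^2$ modulo constants. Inside $D_i$, the form $\Psi_i^*\theta_\epsilon^\alpha$ is the differential of a Euclidean harmonic function. At the centre, the vector $\zeta_i=\Psi_{i*}(\partial_1+i\partial_2)$ is null. By the Poisson formula the functional $\alpha\mapsto\theta^\alpha_\epsilon(\zeta_i)$ converges, as $\epsilon\to0$, to a fixed positive multiple of
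$$w_i=\int_{S^{n-1}}(y_1+iy_2)\,F_i(\Psi_i(y))\,dy\ \in V^*\otimes\C .$$
Note that $F_i$ does not depend on any of the $\Psi$'s.

We claim that, as $\Psi_i$ varies, $w_i$ fills a Zariski dense set. Choose $q_0,\dots,q_m\in\partial D_i$ so that the vectors $F_i(q_j)-F_i(q_0)$ form a basis of $V^*$. Take disjoint small round caps $A_1,\dots,A_m$ in $S^{n-1}\cap\{y_1>0\}$. Let $G$ be the step function equal to $F_i(q_j)$ on $A_j$ and to $F_i(q_0)$ elsewhere.

This function is an ${\cal L}^1$ limit of functions $F_i\circ\Psi_i$. Indeed, all but an arbitrarily small part of the sphere can be covered by finitely many disjoint closed discs, on each of which $G$ is constant. Since $n-1\ge2$, there is a diffeomorphism of the sphere, isotopic to the identity, which carries each disc into any prescribed nonempty open set: shrink the discs towards their centres and then move the centres. Such a diffeomorphism extends over the ball.

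The closure of the set of possible $w_i$ therefore contains
$$\sum_{j=1}^m c_j\,(F_i(q_j)-F_i(q_0)),\qquad c_j=\int_{A_j}(y_1+iy_2)\,dy .$$
Varying the radii of the caps, we can give each $c_j$ infinitely many values independently of the others. A product of infinite sets is Zariski dense in $\C^m$, and this proves the claim.

The $k$-th powers of a Zariski dense set of linear forms span all forms of degree $k$. So we can choose $\Psi_1,\dots,\Psi_N$ in turn to make $w_1^k,\dots,w_N^k$ linearly independent. Fix $\epsilon$ so small that the $k$-th powers of the functionals $\theta_\epsilon(\zeta_i)$ are independent too.

It remains to smooth $\sigma=\sigma_\epsilon$. Take smooth conductivities $\sigma_\nu$, with uniform bounds, which converge to $\sigma$ almost everywhere and are equal to it near the centres of the balls. The equations for the minimizers $\theta_\nu$ and $\theta$ give
$$\|\theta_\nu-\theta\|_{{\cal L}^2}\le C\|(\sigma_\nu-\sigma)\theta\|_{{\cal L}^2}\to0,$$
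and the convergence is smooth near the centres. Thus $\sigma_\nu$ is $k$-generic for large $\nu$. Finally, analytic metrics are dense in the smooth ones.
\epf

\noindent{\it Example:} On the torus $\R^n/\Z^n$ with $n\ge3$, take a non-constant analytic periodic function $q(x_n)$, and put
\begin{equation}
g=e^{2q}dx_1^2+e^{-2q}dx_2^2+dx_3^2+\dots+dx_n^2 .
\label{torus}
\end{equation}
The harmonic forms are the $dx_j$. Their values on null vectors fill the quadrics
$$e^{2q}\zeta_1^2+e^{-2q}\zeta_2^2+\zeta_3^2+\dots+\zeta_n^2=0 .$$
There are infinitely many of these, all irreducible, so $g$ is $k$-generic for every $k$.

\section{Prescribing the Taylor series}

We shall now prove the following:

\begin{theorem}\label{jets}
Let $L$ be a closed connected oriented manifold of dimension $n\ge3$, and let $m=b_1(L)$. Let $\phi_0$ be a smooth function near $0\in\R^m$ with positive definite Hessian, and let $k\ge 3$. Then $L$ can be embedded as a special Lagrangian submanifold of a Calabi-Yau $n$-fold, in such a way that the potential of its moduli space agrees with $\phi_0$ to order $k$ at $L$, under some linear isomorphism $\R^m\cong H^1(L,\R)$.

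If $L$ is a torus, we can arrange in addition that its deformations fibre a neighbourhood of it.
\end{theorem}

We ignore affine functions throughout. Prescribing $\phi$ to order $k$ is then the same as prescribing $\psi$ to order $k$. Fix an analytic $k$-generic metric $g$ by Proposition \ref{generic}, taking (\ref{torus}) in the case of a torus. After a linear change of variable, the Taylor polynomial we want for $\psi$ is
$$|v|^2/2+a_0(v),$$
where $a_0$ lies in the space $P$ of polynomials on $V^*$ whose terms have degrees $3,\dots,k$.

Embed $L$ in its complexification. There the volume form extends to a holomorphic $n$-form $\Omega$, which does not vanish near $L$. Identify a neighbourhood of $L$ with a neighbourhood of the zero section of $TL$, in such a way that the vertical vector $y\in T_xL$ at the zero section corresponds to $Jy$.

If $\rho=|y|^2/2+O(|y|^3)$, then $\omega=dd^c\rho$ is K\"ahler near $L$ and induces the metric $g$ on it. The submanifold $L$ is special Lagrangian, and (\ref{cy}) holds at its points. Thus the error
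$$E(\rho)=\log\frac{(dd^c\rho)^n}{n!\,c_n\,\Omega\wedge\bar\Omega}$$
is $O(|y|)$, and the function $\psi_\rho$ of Proposition \ref{formula} is $|v|^2/2+O(|v|^3)$. We first solve the problem to a finite order in $y$.

\begin{prop}\label{formal}
For each $K\ge k$ there are smooth functions $\rho_a=|y|^2/2+O(|y|^3)$, depending continuously on $a\in P$ in the $C^\infty$ topology, such that
$$E(\rho_a)=O(|y|^K),\qquad\psi_{\rho_a}(v)=|v|^2/2+a(v)+O(|v|^{k+1}).$$
\end{prop}

\pf Let $h$ be a homogeneous polynomial of degree $j\ge3$ on the fibres, with smooth coefficients, and let $\Delta_y$ be the Euclidean Laplacian on the fibres. We claim that
\begin{eqnarray}
E(\rho+h)&=&E(\rho)+\Delta_yh+O(|y|^{j-1}),\label{dE}\\
\psi_{\rho+h}&=&\psi_\rho+Rh+O(|v|^{j+1}).\label{dpsi}
\end{eqnarray}
The linearization of $E$ is the Laplacian of the K\"ahler metric, and the lowest order term in the Laplacian of $h$ is $\Delta_yh$. The nonlinear terms are $O(|y|^{2j-4})$, and $2j-4\ge j-1$. This gives (\ref{dE}).

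For (\ref{dpsi}), put $\rho_s=\rho+sh$ for $0\le s\le1$. All of these potentials give the same metric along $L$. So, uniformly in $s$, the submanifold $L_{s,v}$ is the graph $y=\theta_v^\sharp+O(|v|^2)$, and on it $\re\Omega=(1+O(|v|))\vol$. Now integrate (\ref{var}) with respect to $s$.

Start from $\rho=|y|^2/2$, and suppose inductively that $E(\rho)=O(|y|^{j-2})$ and that the terms of $\psi_\rho$ of degree less than $\min(j,k+1)$ are the required ones. The bundle map $\Delta_y$, from polynomials of degree $j$ to those of degree $j-2$, is surjective with kernel $H_j$. By (\ref{dE}) we can add a polynomial of degree $j$ to make $E=O(|y|^{j-1})$.

If $j\le k$, we then add a section of $H_j$. This preserves $E=O(|y|^{j-1})$, and by (\ref{dpsi}) and Proposition \ref{onto} it can be chosen to give the term of degree $j$ in $\psi$ any value we please. Neither addition alters the terms of lower degree. We stop at $j=K+1$.

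If we make the choices by means of fixed linear right inverses of $\Delta_y$ and $R$, then $\rho_a$ is continuous in $a$, since by Proposition \ref{dep} the Taylor coefficients of $\psi_\rho$ are continuous in $\rho$.
\epf

\noindent{\it Proof of Theorem \ref{jets}:} Let $A\subset P$ be the closed unit ball about $a_0$. Take $r\ge k$ as in Proposition \ref{dep}, and put $K=r+2$. Since $A$ is compact, the forms $\omega_a=dd^c\rho_a$ with $a\in A$ are K\"ahler on one neighbourhood $U$ of $L$, and all the estimates below are uniform in $a$.

We correct $\rho_a$ on the thin tube $U_\epsilon=\{|y|\le\epsilon\}$. Give the tube the K\"ahler form $\epsilon^{-2}\omega_a$. As $\epsilon\to0$ it has uniformly bounded geometry up to the boundary, being locally modelled on the product of $\R^n$ and the unit ball. Use the Laplacian $\Delta$ and the H\"older norms of this rescaled metric. The equation $E(\rho_a+\epsilon^2h)=0$ becomes
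\begin{equation}
\Delta h+Q(dd^ch)=-E(\rho_a),
\label{dir}
\end{equation}
where $Q$ is a smooth function which vanishes to second order at $0$, with uniform bounds. The right hand side is $O(\epsilon^K)$ in $C^{r,\alpha}$.

The function $b=1-|y|^2/\epsilon^2$ vanishes on the boundary and satisfies $\Delta b=-2n+O(\epsilon)$. By the maximum principle, the inverse of $\Delta$ with zero boundary values is uniformly bounded on $C^0$. By the Schauder estimates it is uniformly bounded from $C^{r,\alpha}$ to $C^{r+2,\alpha}$. For small $\epsilon$ the contraction mapping theorem therefore gives a solution $h$ of (\ref{dir}), zero on the boundary, with $\|h\|_{C^{r+2,\alpha}}=O(\epsilon^K)$. It depends continuously on $a$, and is smooth by elliptic regularity.

Let $\chi$ be a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$, and put
$$\omega_a'=dd^c\big(\rho_a+\epsilon^2\chi(|y|/\epsilon)h\big).$$
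This is a K\"ahler form on $U$, and it satisfies (\ref{cy}) on $U_{\epsilon/2}$. In the unscaled norm,
$$\|\omega_a'-\omega_a\|_{C^r(U)}=O(\epsilon^{K-r})=O(\epsilon^2).$$
By Proposition \ref{dep} there is a submanifold $L_a'$, special Lagrangian for $\omega_a'$ and with $v=0$, which is the graph over $L$ of a field of size $O(\epsilon^2)$. For small $\epsilon$ it lies in the interior of $U_{\epsilon/2}$, which is a Calabi-Yau manifold.

Let $\psi_a'$ be the dual potential of its moduli space. By Proposition \ref{dep} again, the terms of $\psi_a'$ of degrees $2,\dots,k$ are continuous in $a$, and as $\epsilon\to0$ they converge uniformly on $A$ to $|v|^2/2+a(v)$. Let $S_a$ be the positive symmetric operator for which $\psi_a'(S_av)$ has quadratic term $|v|^2/2$. Let $T(a)\in P$ be the sum of the terms of $\psi'_a(S_av)$ of degrees $3,\dots,k$. Then $T$ is continuous, and for small $\epsilon$ we have $\|T(a)-a\|\le1$ on $A$. By Brouwer's theorem the map $a\mapsto a_0+a-T(a)$ has a fixed point in $A$. At that point $T(a)=a_0$, which is what we wanted.

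For the metric (\ref{torus}), the map $v\mapsto\theta_v^\sharp(x)$ is an isomorphism at every $x$. The same is then true, for small $\epsilon$, of the derivative with respect to $v$ of the graphs deforming $L_a'$. By the inverse function theorem they fibre a neighbourhood of $L_a'$.
\epf

\noindent{\it Remarks:}

\noindent 1. Formulae (\ref{dE}) and (\ref{dpsi}) apply to any analytic metric $g$. Harmonic polynomials are spanned by powers of null linear forms. So, among the formal Calabi-Yau structures considered above, once the lower order terms of $\rho$ are fixed, the term of degree $j$ in $\psi$ ranges over an affine space modelled on the real forms in the span of the $\ell_\zeta^j$. In other words, the polynomials which vanish on the null values $\ell_\zeta$ are the symbols of the constraints on $\psi$.

\noindent 2. The linearization of the Monge-Amp\`ere equation is the Laplacian on $V^*$. It annihilates $\ell_\zeta^j$, for $j\ge2$, exactly when $\sum_a\theta_a(\zeta)^2=0$, where the $\theta_a$ are an orthonormal basis of harmonic forms. This holds for all null $\zeta$ if and only if $\sum_a\theta_a\otimes\theta_a$ is pointwise a multiple of $g$, that is, the Albanese map of $L$ is weakly conformal. This is the case for flat tori and for Riemann surfaces, which are the first examples one meets.

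\section{Counting functions}

Theorems \ref{exact} and \ref{jets} might suggest that every analytic potential occurs exactly in dimension three. It does not. The ambient structure consists of functions of $2n$ real variables, and these cannot account for all functions of $m>2n$ variables. We make this precise by the method which Kolmogorov and Vitushkin developed for Hilbert's thirteenth problem \cite{KT,Vi}.

Let ${\cal B}$ be the real Banach space of bounded holomorphic functions on the unit polydisc in $\C^m$ which are real at real points. Those with positive definite Hessian at $0$ form a nonempty open set ${\cal O}$. Say that $\phi\in{\cal O}$ {\it occurs in dimension $n$} if its germ at $0$ is, up to a linear change of variable and the addition of an affine function, the potential of a compact special Lagrangian submanifold with $b_1=m$ in a Calabi-Yau $n$-fold.

\begin{theorem}\label{meagre}
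If $m>2n$, the functions which occur in dimension $n$ form a meagre subset of ${\cal O}$.
\end{theorem}

\pf Say that a subset of a normed space has {\it order at most $s$} if, for all small $\epsilon$, it can be covered by $\exp(C\log^s(1/\epsilon))$ balls of radius $\epsilon$. This property is preserved by closure and by Lipschitz maps. For $s\ge1$ it is also preserved by taking a product with a bounded finite-dimensional set.

There are countably many closed manifolds up to diffeomorphism, and each has a unique analytic structure up to isomorphism, by the theorems of Morrey and Grauert. So we may fix the analytic manifold $L$. As in Proposition \ref{dep}, a special Lagrangian embedding of $L$ in a Calabi-Yau manifold is analytic. The map $y\mapsto\exp(Jy)$ pulls $(\omega,\im\Omega)$ back to a pair of analytic forms near the zero section of $TL$, a manifold of real dimension $2n$.

Cover the zero section by the interiors of finitely many compact sets, each lying in an analytic chart of $TL$. For an integer $j$, let ${\cal D}_j$ be the set of pairs arising in this way whose coefficients extend holomorphically, with bound $j$, to the complex $1/j$-neighbourhoods of these sets. Every pair lies in some ${\cal D}_j$.

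On a sufficiently small disc bundle $U$, depending on $j$, the set ${\cal D}_j$ has order at most $2n+1$ in ${\cal S}^r$. To see this, cover $U$ by finitely many polydiscs whose doubles lie in the complex neighbourhoods. To approximate a pair to within $\epsilon$ in $C^r$, it is enough to truncate each Taylor series at degree $O(\log(1/\epsilon))$ and to record the remaining $O(\log^{2n}(1/\epsilon))$ coefficients, suitably scaled, to $O(\log(1/\epsilon))$ binary places.

By Proposition \ref{dep} and the inverse function theorem, $v$ is locally a $C^1$ function of $u$ and of the pair. So each point of ${\cal D}_j$ has a neighbourhood in ${\cal D}_j$ on which the potential, normalized to vanish to first order at $0$, is defined on a fixed ball, has bounded gradient there, and depends in a Lipschitz way on the pair in the supremum norm. Since ${\cal D}_j$ is separable, countably many such neighbourhoods cover it. The linear change of variable and the affine function range over a countable union of bounded finite-dimensional sets.

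It follows that the functions which occur in dimension $n$ lie in a countable union of sets $\Sigma\subset{\cal B}$, each with the following property: for some cube $I=[-\delta,\delta]^m$ with $0<\delta<1$, the restriction of $\Sigma$ to $I$ has order at most $2n+1$ in $C^0(I)$. The closure of $\Sigma$ in ${\cal B}$ has the same property, so it is enough to show that no ball in ${\cal B}$ has it.

We may translate the ball, of radius $\eta$ say, to the origin. It then contains every polynomial of degree at most $d$ in each variable whose $(d+1)^m$ coefficients are bounded by $\eta/(d+1)^m$. There is a constant $C>1$, depending only on $I$, such that each coefficient of such a polynomial is at most $C^d$ times its supremum on $I$; this follows by expanding in Chebyshev polynomials.

Restrict the coefficients to be integer multiples of $(4C)^{-d}$. For large $d$ each can still take at least $2^d$ values. We obtain at least $2^{d^{m+1}}$ polynomials in the ball, any two of which differ on $I$ by at least $\epsilon=(2C)^{-2d}$. Since $d$ is proportional to $\log(1/\epsilon)$ and $m+1>2n+1$, the ball does not have order at most $2n+1$.
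\epf

\noindent{\it Remarks:}

\noindent 1. Take $n=3$ and $m=7$, and let $\phi$ be a generic element of ${\cal O}$. By Theorem \ref{jets}, each of its Taylor polynomials is that of a moduli space of special Lagrangian submanifolds in a Calabi-Yau threefold. By Theorem \ref{meagre}, $\phi$ itself is not the potential of any such moduli space. By Theorem \ref{exact}, it is the potential of one in dimension nine.

\noindent 2. Replacing $X$ by its product with a Calabi-Yau manifold containing a special Lagrangian sphere of dimension at least two leaves $\phi$ unchanged, up to a constant factor. The range between $m/2$ and $m+2$ is the one we cannot decide. In particular we do not know whether every analytic Hessian metric in dimension $n\geq 3$ is exactly, and not only to every finite order, the base of a special Lagrangian torus fibration.

\end{document}
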